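# A short proof of the extremal limit theorem for the heavy-tailed Karlin model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durieu and Wang proved that the extreme values of the heavy-tailed Karlin urn model, together with the sets of times at which they occur, converge to a Poisson process. They deduced convergence to the Karlin random sup-measure. We give a short, complete proof of both statements. The only asymptotic fact it needs about the urn is the weak law of large numbers for the number of occupied boxes, which we also prove. The proof uses no order statistics and no Poissonization.

## 1. The theorem

### The model

Let $Y_1,Y_2,\dots$ be i.i.d. with $\mathbb P(Y_1=\ell)=p_\ell$, $\ell\in\mathbb N$. We think of $Y_i$ as the box that receives ball $i$. Let $\varepsilon_1,\varepsilon_2,\dots$ be i.i.d. real marks, independent of $Y=(Y_i)$, and put $X_i=\varepsilon_{Y_i}$. Assume that

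$$
\nu(x):=\#\{\ell:p_\ell\ge 1/x\}=x^\beta L(x),\qquad
\mathbb P(\varepsilon_1>x)\sim c_\alpha x^{-\alpha}\quad(x\to\infty),
$$

where $\beta\in(0,1)$, $\alpha,c_\alpha>0$, and $L$ is slowly varying at infinity. Set

$$
a_n=\Gamma(1-\beta)\,\nu(n),\qquad b_n=(c_\alpha a_n)^{1/\alpha}.
$$

Then $a_n\to\infty$, and we always take $n$ large enough that $a_n>0$. The tail assumption gives

$$
a_n\,\mathbb P(\varepsilon_1>b_nx)\longrightarrow x^{-\alpha},\qquad x>0. \tag{1}
$$

Let $\mathcal F$ be the space of closed subsets of $[0,1]$ with the Fell topology. It is a compact metric space under the Hausdorff distance, with $\emptyset$ placed at distance $1$ from every other set [7, Appendices B and C]. The set $\mathcal F_A=\{F\in\mathcal F:F\cap A\ne\emptyset\}$ is open if $A$ is open in $[0,1]$, and compact if $A$ is compact.

Let $\Lambda_n=\{Y_1,\dots,Y_n\}$ be the set of occupied boxes. The *block* of box $\ell$ is
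$$
B_{n,\ell}=\{i/n:1\le i\le n,\ Y_i=\ell\}.
$$
The objects of interest are

$$
\xi_n=\sum_{\ell\in\Lambda_n}\delta_{(\varepsilon_\ell/b_n,\;B_{n,\ell})},
\qquad
M_n(A)=\max_{i/n\in A}X_i,\quad A\subset[0,1].
$$

As in [2], we work with positive values: points of $\xi_n$ with first coordinate at most $0$ are discarded, and a negative or empty maximum is replaced by $0$.

A *sup-measure* is a map $m$ from the open subsets of $[0,1]$ to $[0,\infty]$ such that $m(\emptyset)=0$ and $m(\bigcup_i G_i)=\sup_i m(G_i)$ for arbitrary unions. It extends to all sets by $m(A)=\inf\{m(G):G\supset A\text{ open}\}$. Sup-measures form a metrizable space $\mathrm{SM}([0,1])$, in which $m_n\to m$ means that

$$
\liminf_n m_n(G)\ge m(G)\ \text{ for open }G,\qquad
\limsup_n m_n(C)\le m(C)\ \text{ for compact }C;
$$

see [8].

### The limit

Let $Q$ have the Sibuya law

$$
\mathbb P(Q=k)=\frac{\beta\,\Gamma(k-\beta)}{k!\,\Gamma(1-\beta)},\qquad k\ge1.
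$$

By the binomial series, $\mathbb E s^Q=1-(1-s)^\beta$. Let $\mathcal R=\{U_1,\dots,U_Q\}$, where the $U_i$ are i.i.d. uniform on $[0,1]$ and independent of $Q$. Write $\mu$ for the law of $\mathcal R$ and $|A|$ for Lebesgue measure. For Borel $A\subset[0,1]$,

$$
\mathbb P(\mathcal R\cap A=\emptyset)=\mathbb E(1-|A|)^Q=1-|A|^\beta. \tag{2}
$$

Let $\Gamma_1<\Gamma_2<\cdots$ be the arrival times of a standard Poisson process. Let $\mathcal R_1,\mathcal R_2,\dots$ be i.i.d. copies of $\mathcal R$, independent of these times. Define

$$
\xi=\sum_{j\ge1}\delta_{(\Gamma_j^{-1/\alpha},\,\mathcal R_j)},
\qquad
\mathcal M_{\alpha,\beta}(A)=\sup_{j\ge1}\Gamma_j^{-1/\alpha}\,\mathbf 1\{\mathcal R_j\cap A\ne\emptyset\}.
$$

Then $\mathcal M_{\alpha,\beta}$ is the Karlin random sup-measure on $[0,1]$; see also Remark 3.

**Theorem** (Durieu and Wang [2, Theorems 4.1 and 4.2]). *As $n\to\infty$:*

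*(a) $\xi_n\Rightarrow\xi$ in the vague topology, both on $(0,\infty]\times\mathcal F$ and on $(0,\infty)\times\mathcal F$.*

*(b) $M_n/b_n\Rightarrow\mathcal M_{\alpha,\beta}$ in $\mathrm{SM}([0,1])$.*

## 2. Earlier proofs and what is new

The original proof of (a) [2, Section 5] orders the marks, breaks ties at random, and finds the joint limit law of the blocks that carry the $m$ largest marks. These blocks are dependent, so the urn is Poissonized. The computation then needs negative moments of the number of occupied boxes, which come from Bernstein's inequality. A coupling in the Hausdorff metric returns to the original urn, and finally $m\to\infty$.

The same paper has a second proof of (b) alone. It conditions on $Y$ and sorts the boxes according to the intervals in which they are visited. The limits of the resulting counts are taken from a theorem of Durieu, Samorodnitsky and Wang on multiparameter odd-occupancy processes [1, Theorem 2], which is itself proved by Poissonization.

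The shortest later argument that I know is the sketch of Durieu and Wang [3, Theorem 2.1]. It treats the Poissonized model on a general space, with regularly varying marks. It again orders the marks and truncates, and it uses the asymptotic proportion of boxes with exactly $k$ balls, for every $k$. The return to discrete time is a separate coupling argument [3, Section 4]. The same limiting sup-measure has also been obtained from different, aggregated models, in which the location sets are independent by construction [10, 11].

**What is new is the proof.** We never compute the joint law of several blocks. We work instead with the empirical measure of all the blocks,

$$
\mu_n=\frac1{a_n}\sum_{\ell\in\Lambda_n}\delta_{B_{n,\ell}},
$$

and use one observation:

> The number of blocks that meet a finite union of intervals $A$ is the number of boxes occupied by about $n|A|$ independent balls.

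The weak law for the number of occupied boxes therefore gives $\mu_n(\mathcal F_A)\to|A|^\beta$, and this forces $\mu_n\to\mu$. Given $Y$, the Laplace functional of $\xi_n$ is exactly the exponential of an integral against $\mu_n$, and (a) follows.

This removes the order statistics, the treatment of ties, the Poissonization, the negative moments, the coupling and the truncation. It also needs neither the counts of boxes with $k$ balls nor the result of [1]. The dependence between blocks is handled by one covariance inequality.

The individual tools are classical. The weak law is due to Karlin [5]; see also [4]. Step 2 below adapts the standard argument that hitting probabilities determine weak convergence of random sets [7, Section 1.6]. Step 3 is the usual Laplace functional computation for independent points, as in [9, Proposition 3.21]. Conditioning on $Y$ and sorting boxes by the intervals they meet both appear in the second proof of (b) in [2].

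Beyond elementary probability and the topological facts in Section 1, we use three textbook facts about point processes on a locally compact, second countable Hausdorff space. We write $\eta(f)=\int f\,d\eta$.

* **(P1)** $\xi_n\Rightarrow\xi$ if $\mathbb E e^{-\xi_n(f)}\to\mathbb E e^{-\xi(f)}$ for every continuous $f\ge0$ with compact support [9, Proposition 3.19].
* **(P2)** A Poisson process with intensity $\lambda$ has Laplace functional $\exp(-\lambda(1-e^{-f}))$. By the mapping and marking theorems, our $\xi$ is Poisson with intensity $\alpha x^{-\alpha-1}dx\,\mu(dF)$ [9, Propositions 3.6–3.8].
* **(P3)** If $\eta_n\to\eta$ vaguely, then $\liminf\eta_n(O)\ge\eta(O)$ for relatively compact open $O$, and $\limsup\eta_n(H)\le\eta(H)$ for compact $H$ [9, Proposition 3.12].

## 3. The proof

Let $\mathcal A$ be the class of finite unions of subintervals of $[0,1]$ of positive length, including the empty union. The intervals may be open, closed or half-open. Each $A\in\mathcal A$ is a countable union of compact sets, so $\mathcal F_A$ is Borel. Let

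$$
K_n(A)=\#\{Y_i:1\le i\le n,\ i/n\in A\}
$$

be the number of blocks that meet $A$, and put $K_n=K_n([0,1])=\#\Lambda_n$.

### Step 1. Counting boxes

**Lemma 1.** *For every $A\in\mathcal A$, $K_n(A)/a_n\to|A|^\beta$ in $L^1$.*

*Proof.* First take $A=[0,1]$. Box $\ell$ is occupied with probability
$$
1-(1-p_\ell)^n=\int_0^{np_\ell}(1-t/n)^{n-1}\,dt .
$$
Summing over $\ell$ and using dominated convergence,

$$
\frac{\mathbb E K_n}{\nu(n)}
=\int_0^n\Big(1-\frac tn\Big)^{n-1}\frac{\nu(n/t)}{\nu(n)}\,dt
\longrightarrow\int_0^\infty e^{-t}t^{-\beta}\,dt=\Gamma(1-\beta).
$$

To justify the domination, fix $\gamma\in(\beta,1)$. The function $\nu$ is nondecreasing, and $\nu(2x)\le2^\gamma\nu(x)$ for all large $x$. Iterating gives $\nu(n/t)\le(2/t)^\gamma\nu(n)$ for large $n$ and all $t\in(0,1]$. So for large $n$ the integrand is at most $e^{-t/2}(1+(2/t)^\gamma)$, which is integrable on $(0,\infty)$.

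The occupancy indicators of two distinct boxes $k$ and $\ell$ have covariance

$$
(1-p_k-p_\ell)^n-(1-p_k)^n(1-p_\ell)^n\le0 .
$$

Hence $\operatorname{Var}K_n\le\mathbb E K_n\sim a_n$, and $K_n/a_n\to1$ in $L^2$.

Now let $A\in\mathcal A$ be nonempty, the empty case being trivial. The number $r_n$ of indices $i$ with $i/n\in A$ satisfies $r_n\sim n|A|$. Since the $Y_i$ are i.i.d., $K_n(A)$ has the law of $K_{r_n}$. Finally, $a_{r_n}/a_n\to|A|^\beta$ because $\nu$ is monotone and regularly varying. ∎

### Step 2. The empirical measure of the blocks

**Lemma 2.** *For every continuous $g:\mathcal F\to\mathbb R$, $\mu_n(g)\to\mu(g)$ in $L^1$.*

*Proof.* Let $V$ be the vector space of bounded Borel functions $g$ on $\mathcal F$ for which the conclusion holds. It is closed under uniform limits, because the expected total mass $\mathbb E\mu_n(\mathcal F)=\mathbb EK_n/a_n$ is bounded.

For $A\in\mathcal A$ put $u_A(F)=\mathbf 1\{F\cap A=\emptyset\}$. By Lemma 1 and (2),

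$$
\mu_n(u_A)=\frac{K_n-K_n(A)}{a_n}\longrightarrow1-|A|^\beta=\mu(u_A)\quad\text{in }L^1,
$$

so $u_A\in V$. Since $u_Au_{A'}=u_{A\cup A'}$ and $u_\emptyset=1$, every polynomial in the functions $u_A$ belongs to $V$.

Partition $[0,1]$ into intervals $I_1,\dots,I_k$ of length $1/k$. Two closed sets that meet exactly the same intervals $I_j$ are at distance at most $1/k$. A continuous $g$ is uniformly continuous, so as $k\to\infty$ it is a uniform limit of functions of the vector $(u_{I_1},\dots,u_{I_k})\in\{0,1\}^k$. Every function on $\{0,1\}^k$ is a polynomial. Hence $g\in V$. ∎

### Step 3. Proof of (a)

Let $f:\mathbb R\times\mathcal F\to[0,\infty)$ be continuous, with $f(x,F)=0$ for $x\le\kappa$, where $\kappa>0$. This covers the test functions in (P1) for both state spaces. Put $h=1-e^{-f}$, and define nonnegative functions on $\mathcal F$ by

$$
g_n(F)=-a_n\log\big(1-\mathbb E\,h(\varepsilon_1/b_n,F)\big),
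\qquad
g(F)=\int_\kappa^\infty h(x,F)\,\alpha x^{-\alpha-1}dx .
$$

The function $g$ is continuous by dominated convergence. Given $Y$, the blocks are fixed and their marks are i.i.d. This and (P2) give the two exact identities

$$
\mathbb E\big[e^{-\xi_n(f)}\mid Y\big]
=\prod_{\ell\in\Lambda_n}e^{-g_n(B_{n,\ell})/a_n}=e^{-\mu_n(g_n)},
\qquad
\mathbb E e^{-\xi(f)}=e^{-\mu(g)}. \tag{3}
$$

We check that $g_n\to g$ uniformly. Since $\mathcal F$ is compact and $g$ is continuous, it suffices to show that $g_n(F_n)\to g(F)$ whenever $F_n\to F$, possibly along a subsequence.

Let $Z_n$ have the law of $\varepsilon_1/b_n$ conditioned to exceed $\kappa$. By (1), $Z_n\Rightarrow Z$, where $\mathbb P(Z>x)=(x/\kappa)^{-\alpha}$ for $x\ge\kappa$. Thus $(Z_n,F_n)\Rightarrow(Z,F)$. As $h$ is bounded and continuous,

$$
a_n\,\mathbb E\,h(\varepsilon_1/b_n,F_n)
=a_n\,\mathbb P(\varepsilon_1>\kappa b_n)\;\mathbb E\,h(Z_n,F_n)
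\longrightarrow\kappa^{-\alpha}\,\mathbb E\,h(Z,F)=g(F).
$$

Since $a_n\to\infty$ and $-\log(1-y)\sim y$ as $y\to0$, we get $g_n(F_n)\to g(F)$, as required.

Now use (3), the inequality $|e^{-s}-e^{-t}|\le|s-t|$ for $s,t\ge0$, and Lemmas 1 and 2:

$$
\big|\mathbb E e^{-\xi_n(f)}-\mathbb E e^{-\xi(f)}\big|
\le\|g_n-g\|_\infty\,\frac{\mathbb EK_n}{a_n}+\mathbb E\,|\mu_n(g)-\mu(g)|\longrightarrow0 .
$$

By (P1), this proves (a). ∎

### Step 4. Proof of (b)

For a Radon point measure $\eta$ on $(0,\infty]\times\mathcal F$ and $A\subset[0,1]$, let

$$
m_\eta(A)=\sup\{x:(x,F)\text{ is an atom of }\eta,\ F\cap A\ne\emptyset\},\qquad\sup\emptyset=0 .
$$

On open sets this is a sup-measure, and on other sets it agrees with the extension described in Section 1. Indeed, if $z>m_\eta(A)$, the finitely many atoms $(x,F)$ with $x\ge z$ all have $F\cap A=\emptyset$. The complement of the union of these sets $F$ is an open set $G\supset A$ with $m_\eta(G)\le z$.

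We have $m_{\xi_n}=M_n/b_n$ and $m_\xi=\mathcal M_{\alpha,\beta}$. By (a) and the continuous mapping theorem, it suffices to show that $\eta\mapsto m_\eta$ is continuous. Let $\eta_n\to\eta$ vaguely and apply (P3).

* Let $G$ be open and $0<z<m_\eta(G)$. Then $\eta$ has an atom in the relatively compact open set $(z,\infty]\times\mathcal F_G$. So does $\eta_n$ for large $n$, and then $m_{\eta_n}(G)>z$.
* Let $C$ be compact and $m_\eta(C)<z<\infty$. Then $\eta$ has no atom in the compact set $[z,\infty]\times\mathcal F_C$. Being integer-valued, $\eta_n$ has none there for large $n$, and then $m_{\eta_n}(C)\le z$.

Hence $m_{\eta_n}\to m_\eta$ in $\mathrm{SM}([0,1])$. This proves (b) and completes the proof of the theorem. ∎

## 4. Remarks

**1. The finite-dimensional laws follow from Lemma 1 alone.** Let $A_1,\dots,A_d\in\mathcal A$ be given with levels $z_j$, indexed so that $0<z_1\le\dots\le z_d$. Put $D_j=A_1\cup\dots\cup A_j$ and $D_0=\emptyset$. If a block meets $D_j$ but not $D_{j-1}$, the smallest level that constrains its mark is $z_j$. Conditioning on $Y$, and then using (1), Lemma 1 and bounded convergence, we get

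$$
\begin{aligned}
\mathbb P\big(M_n(A_j)\le b_nz_j,\ 1\le j\le d\big)
&=\mathbb E\prod_{j=1}^d\mathbb P(\varepsilon_1\le b_nz_j)^{K_n(D_j)-K_n(D_{j-1})}\\
&\longrightarrow\exp\Big(-\sum_{j=1}^d\big(|D_j|^\beta-|D_{j-1}|^\beta\big)z_j^{-\alpha}\Big).
\end{aligned}
$$

The limit is the probability that $\xi$ has no atom in $\bigcup_j(z_j,\infty]\times(\mathcal F_{D_j}\setminus\mathcal F_{D_{j-1}})$. That probability equals $\mathbb P(\mathcal M_{\alpha,\beta}(A_j)\le z_j,\ 1\le j\le d)$. This computation replaces the second proof of (b) in [2], without using [1]. It is unchanged if negative maxima are not replaced by $0$.

**2. What the proof uses.** Steps 2–4 use only $a_n\to\infty$, relation (1) and the conclusion of Lemma 1. So they cover marks with any regularly varying tail of index $-\alpha$, once $b_n$ is chosen to satisfy (1).

They also apply to any sequence of random partitions of $\{1,\dots,n\}$ whose blocks carry i.i.d. marks independent of the partition. The only condition on the partitions is that
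$$
K_n(A)/a_n\to\mathbb P(\mathcal R\cap A\ne\emptyset)\quad\text{in }L^1,\qquad A\in\mathcal A,
$$
for some almost surely nonempty random closed set $\mathcal R$. That set then replaces the Sibuya set in the limit.

**3. The definition on the line.** In [2], and earlier in work of Molchanov and Strokorb [6], the Karlin random sup-measure is also considered on unbounded domains. On $\mathbb R$, the law $\mu$ is replaced by the mixture of the laws of rate-$r$ Poisson point sets against $\beta r^{-\beta-1}dr/\Gamma(1-\beta)$. This mixture gives the sets with exactly $k\ge1$ points in $[0,1]$ the mass

$$
\int_0^\infty e^{-r}\frac{r^k}{k!}\,\frac{\beta r^{-\beta-1}}{\Gamma(1-\beta)}\,dr=\mathbb P(Q=k),
$$

and those $k$ points are independent and uniform. Its nonempty traces on $[0,1]$ therefore have law $\mu$. So the restriction of that sup-measure to $[0,1]$ is the one used here.
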